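# Time-optimal control strategies in the stochastic SIR epidemic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the expected time to extinction of the Markovian SIR epidemic over all non-anticipating controls, in a population of large size $N$. In the deterministic model, the time-optimal strategy is known to be constant or delayed: the control is switched on once and is never lifted. We prove that this rule fails for the true extinction time.

For isolation and reduction of transmission with control reproduction number $\mathcal R_C>1$, every optimal control has three phases. It is maximal at the onset, it is lifted if the number of infectives reaches about $\log\log N/\log\mathcal R_C$, and it is restored after the peak, when that number falls to an explicit multiple of $N/\log N$. We locate the switching boundary of the exactly optimal feedback, which lies on three different scales, and we find the minimal expected duration up to a bounded error. Constant and delayed controls lose a factor that is unbounded as $\mathcal R_C\downarrow1$, even if the delay is chosen adaptively. For vaccination and culling, immediate maximal control is asymptotically optimal.

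## 1. Introduction

In many outbreaks, notably in livestock, restrictions stay in force until the last case has been removed, so the losses depend on the duration of the epidemic. Bolzoni, Bonacini, Soresina and Groppi [1] minimized this duration in the deterministic SIR model, declaring the infection eradicated when the number of infectives reaches a threshold $\varepsilon<1$. For vaccination, isolation, culling and reduction of transmission, they proved that the optimal control is either constantly maximal or delayed, with one switch from zero to maximal effort. Their simulations select a delay over wide parameter ranges, also for outbreaks started by one case.

Later work has kept the deterministic formulation. It covers limited resources [2], the Hamilton–Jacobi characterization of the eradication time [3], time-dependent rates [4], and a single-switch criterion for state-dependent rates [5].

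However, the threshold $\varepsilon$ stands for an event that a differential equation cannot describe. Extinction occurs when infectives are few and chance dominates, and this is the case at the beginning of an outbreak as well as at its end. The quantity of real interest is the extinction time of the stochastic epidemic.

For fixed rates, the asymptotic law of this time is due to Barbour [6], whose division of an outbreak into growth, bulk and decay we use below. Lashari et al. [7] showed that insufficient vaccination can prolong a network epidemic. Papageorgiou et al. [8] computed the extinction time under prescribed switching between intervention regimes.

Dynamic programming for the stochastic SIR model goes back to Abakuks [9], who balanced the costs of infections and isolations. Lefèvre [10] obtained monotone policies for birth-and-death epidemics. Two studies with other objectives found behaviour related to ours. Ballard et al. [11] showed that postponing an intervention can increase the probability of fade-out in a model with demography. Horiguchi and Kobayashi [12], minimizing epidemic size with an entropic cost, observed numerically that control concentrates on states with few infectives. To our knowledge, the control that minimizes the expected duration has not been determined.

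Here we determine it for large populations. For isolation and reduction of transmission, we prove that:

1. the first case must always be fought, whatever the population size;
2. if containment fails, the control must be lifted and later restored, at explicit thresholds;
3. the strategies that are optimal in the deterministic model can be worse than the optimum by an arbitrarily large factor.

These results describe the exact solution of the Bellman equation, and not only a nearly optimal strategy.

## 2. Optimal control problem: general setting

Let $\xi(t)=(S(t),I(t))$ be the numbers of susceptible and infected hosts. Under a control effort $u\in[0,1]$, the transitions are

$$
(s,i)\to(s-1,i+1)\ \text{ at rate }\beta_u si/N,\qquad (s,i)\to(s,i-1)\ \text{ at rate }\mu_u i, \tag{1}
$$

where $\beta_u=(1-u)\beta_0+u\beta_1$ and $\mu_u=(1-u)\mu_0+u\mu_1$. We assume $0<\beta_1\le\beta_0$ and $0<\mu_0\le\mu_1$, with $(\beta_1,\mu_1)\neq(\beta_0,\mu_0)$. This includes:

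- **Isolation:** $\beta_1=\beta_0$ and $\mu_1=\mu_0+u^{max}$.
- **Reduction of transmission:** $\beta_1=(1-u^{max})\beta_0$ and $\mu_1=\mu_0$, with $u^{max}<1$.

Vaccination and culling are treated in Section 4. An admissible control is any predictable process $u(t)$ with values in $[0,1]$.

**Definition 1 (Eradication time).** The eradication time is $T=\inf\{t:I(t)=0\}$. We write $V(s,i)=\inf_u\mathbb E\,T$ for the initial state $(s,i)$.

Throughout, $x=s/N$ and $y=i/N$. The generator of (1) is

$$
\mathcal L_uf(s,i)=\beta_uxi\,[f(s-1,i+1)-f(s,i)]+\mu_ui\,[f(s,i-1)-f(s,i)].
$$

The role of the switching function is played by $w-\theta$, where

$$
w(s,i)=i\,[V(s,i)-V(s,i-1)],\qquad \theta=\frac{\beta_0-\beta_1}{\mu_1\beta_0-\mu_0\beta_1}\in\Big[0,\frac1{\mu_1}\Big].
$$

We call a state with $i\ge1$ *active* if $w>\theta$ and *idle* if $w<\theta$.

**Theorem 1.** *For every $N$, the function $V$ is the unique solution of*

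$$
V(s,0)=0,\qquad \min_{u\in\{0,1\}}\{1+\mathcal L_uV(s,i)\}=0\quad(i\ge1). \tag{2}
$$

*A control is optimal if and only if, almost surely and for almost every $t<T$, it equals $1$ at active states and $0$ at idle states. Every state $(s,1)$ with $s\ge1$ is active.*

*Proof.* See Appendix A. ∎

### 2.1. Shape of the optimal controls and minimal duration

For $j=0,1$, put

$$
\rho_j=\mu_j/\beta_j,\qquad r_j(x)=\beta_jx-\mu_j,\qquad k_j(x)=-r_j(x).
$$

Thus $r_j$ is a growth rate, $k_j$ is a decay rate, and $\rho_0<\rho_1$. The basic and control reproduction numbers are $\mathcal R_0=1/\rho_0$ and $\mathcal R_C=1/\rho_1$.

Let $\sigma=\sigma(x,y)\in[0,\rho_0]$ be the final susceptible fraction of the uncontrolled deterministic epidemic, defined by

$$
\sigma e^{-\sigma/\rho_0}=x\,e^{-(x+y)/\rho_0}. \tag{3}
$$

Finally, set

$$
\sigma_0=\sigma(1,0),\qquad \gamma(x)=\frac{(1-\theta k_1(x))\,k_1(x)^2}{\beta_1^2\,x}.
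$$

Our main result is the following.

**Theorem 2.** *Let $\mathcal R_0>1$ and $\xi(0)=(N,m)$, with $m\ge1$ fixed and $N\to\infty$.*

*(i) If $\mathcal R_C>1$, then*

$$
\begin{aligned}
V(N,m)=(1-\mathcal R_C^{-m})\Big[&\Big(\frac1{\beta_0-\mu_0}+\frac1{\mu_1-\beta_1\sigma_0}\Big)\log N\\
&+\Big(\frac1{\mu_0-\beta_0\sigma_0}-\frac1{\mu_1-\beta_1\sigma_0}\Big)\log\log N\\
&+\Big(\frac1{\beta_1-\mu_1}-\frac1{\beta_0-\mu_0}\Big)\log\log\log N\Big]+O(1).
\end{aligned}
$$

*If $\mathcal R_C=1$, then $V(N,m)=(m/\mu_1)\log\log N+O(1)$. If $\mathcal R_C<1$, then $V(N,m)\to\mu_1^{-1}\sum_{j=1}^m\sum_{n\ge0}\mathcal R_C^{\,n}/(j+n)$.*

*(ii) Let $\mathcal R_C>1$ and $\delta\in(0,1)$, and put*

$$
\ell_N=\frac{\log\log N}{\log\mathcal R_C},\qquad n_N=\gamma(\sigma_0)\frac N{\log N}.
$$

*Consider any optimal control. With probability $\mathcal R_C^{-m}+o(1)$, the infection dies out under maximal control before $I$ reaches $(1-\delta)\ell_N$. With probability $1-\mathcal R_C^{-m}+o(1)$, the outbreak goes through the following three phases and ends with $S(T)/N=\sigma_0+o(1)$:*

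1. *$u=1$ until $I$ first reaches $(1-\delta)\ell_N$;*
2. *$u=0$ from the first time $I$ reaches $(1+\delta)\ell_N$ until, after the peak, $I$ falls to $(1+\delta)n_N$;*
3. *$u=1$ from the first subsequent time $I$ falls to $(1-\delta)n_N$ until $T$.*

*Proof.* See Appendix B.5. ∎

## 3. Isolation and reduction of transmission policies

### 3.1. The switching boundary

Theorem 2 rests on a description of the active and idle states. For $x>\rho_0$ and $\sigma=\sigma(x,0)$, define

$$
M_N(x)=\Big(\frac1{r_0(x)}+\frac1{k_1(\sigma)}\Big)\log N+\Big(\frac1{k_0(\sigma)}-\frac1{k_1(\sigma)}\Big)\log\log N.
$$

**Theorem 3.** *Fix $\eta>0$, $\delta\in(0,1)$ and $\Lambda\ge2$. For large $N$, the following statements hold uniformly over the states with $i\ge1$ and $s+i\le\Lambda N$.*

*(a) Let $\eta\le x\le\rho_0-\eta$. The state is active if $i\le(1-\delta)\gamma(x)N/\log N$, and idle if $i\ge(1+\delta)\gamma(x)N/\log N$.*

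*(b) Let $x\ge\rho_0+\eta$. There is an integer $i^*(s)$ such that the state is active if $i<i^*(s)$, and idle if $i>i^*(s)$. Moreover,*

$$
\log i^*(s)=\frac{M_N(x)}{1/r_0(x)+1/k_1(x)}+O(1)\qquad\text{if }x\le\rho_1-\eta, \tag{4}
$$

$$
i^*(s)=\frac{\log\log N}{\log(x/\rho_1)}+O(\log\log\log N)\qquad\text{if }x\ge\rho_1+\eta. \tag{5}
$$

*Proof.* See Appendices B.2 and B.4. ∎

The boundary therefore has three scales. It is of order $N/\log N$ when the epidemic declines without control. It is of order $\log\log N$ when the epidemic grows despite control. In between, (4) gives $i^*=N^{a(x)+o(1)}$, where $a(x)$ tends to $1$ as $x\downarrow\rho_0$ and to $0$ as $x\uparrow\rho_1$.

In [1], it was observed that a delay can be optimal even when $\mathcal R_C<1$. By (4), this remains true in the stochastic model, but only if the initial number of infectives exceeds a positive power of $N$.

### 3.2. The cost of delayed controls

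We call a control *delayed* if $u(t)=\mathbf 1_{\{t>\vartheta\}}$ for a stopping time $\vartheta\in[0,\infty]$. This class contains the optimal controls of [1] and all their adaptive versions. Let $V^{del}$ be the infimum of $\mathbb E\,T$ over this class.

For $\mathcal R_C>1$, let $\sigma_1\in(0,1)$ solve $\sigma_1=e^{-\mathcal R_C(1-\sigma_1)}$, and put

$$
A=\frac1{r_0(1)}+\frac1{k_1(\sigma_0)},\qquad A_1=\frac1{r_1(1)}+\frac1{k_1(\sigma_1)}.
$$

**Theorem 4.** *If $\mathcal R_C>1$, then*

$$
\liminf_{N\to\infty}\frac{V^{del}(N,1)}{V(N,1)}\ \ge\ \min\Big\{\frac{1-1/\mathcal R_0}{1-1/\mathcal R_C},\ \frac{A_1}{A}\Big\}\ >\ 1.
$$

*For fixed $\beta_0$ and $\mu_0$, this bound tends to infinity as $\mathcal R_C\downarrow1$.*

*Proof.* See Appendix B.6. ∎

For example, take $\mu_0=5$ and $\mathcal R_0=2$, as in Fig. 3(c) of [1], with isolation at rate $u^{max}=4$. Then $A\approx0.34$ and $A_1\approx2.08$, and the bound equals $5$.

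## 4. Vaccination and culling policies

These policies remove susceptibles. With $v=u^{max}>0$ fixed, we add to (1) the transition $(s,i)\to(s-1,i)$ at rate $uvs$. We take $\beta_1=\beta_0=\beta$, with $\mu_1=\mu_0$ for vaccination and $\mu_1=\mu_0+v$ for culling.

By Kendall's formula [13], a linear birth-and-death process with birth rate $\lambda(t)$ and death rate $\mu_1$, started from one individual, is alive at time $t$ with probability

$$
p_\lambda(t)=\Big[1+\mu_1\int_0^t\exp\Big(\int_0^{t'}(\mu_1-\lambda)\Big)dt'\Big]^{-1}. \tag{6}
$$

Started from $m$ individuals, its mean extinction time is $\mathcal T(\lambda)=\int_0^\infty[1-(1-p_\lambda(t))^m]\,dt$.

**Theorem 5.** *Let $\xi(0)=(N,m)$ with $m$ fixed. Both $V(N,m)$ and the expected eradication time under $u\equiv1$ converge to $\mathcal T(\beta e^{-vt})<\infty$. For controls that vanish on a fixed interval $[0,t_1]$ with $t_1>0$, the lower limit of $\mathbb E\,T$ is strictly larger.*

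*Proof.* See Appendix B.7. ∎

## 5. Discussion and conclusions

Each of the three phases has its own purpose. The first minimizes the probability of a major outbreak. The second makes such an outbreak grow as fast as possible and deplete as many susceptibles as possible. The third accelerates its decay. The leading term in Theorem 2 shows that the optimal control obtains all these benefits together.

The depletion mechanism is the one identified in [1]. The deterministic model misses the first phase because, when $\mathcal R_C>1$, it gives containment no chance of success.

The conflict between duration and size found in [1] also takes a sharper form. The time-optimal control has the same limiting probability of containment as permanent maximal control. If containment fails, however, it infects asymptotically as many hosts as no control at all. Duration alone is therefore an unsuitable objective when infections carry a substantial cost.

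The results have some limitations. Theorems 2–5 are asymptotic, and iterated logarithms grow slowly, so for a given population the thresholds should be computed from (2). This takes $O(N^2)$ operations. Theorem 3(a) locates the boundary up to a factor $1+o(1)$, without excluding several sign changes inside that layer, and we have not resolved the transitions at $x=\rho_0$ and $x=\rho_1$. Latency, heterogeneous mixing and imperfect observation are not covered.

## Appendix A

Define the differences

$$
W(s,i)=V(s,i)-V(s,i-1),\qquad Z(s,i)=V(s,i)-V(s-1,i),
$$

$$
D(s,i)=V(s-1,i+1)-V(s,i)=W(s,i+1)-Z(s,i+1).
$$

Let $H_i=\sum_{j\le i}1/j$, $X=S/N$ and $Y=I/N$.

**Proof of Theorem 1.** Each jump lowers $2s+i$ by one, and the jump rate before $T$ is at least $\mu_0$. Hence $\mathbb E\,T<\infty$, and (2) has a unique solution $V$ by induction on $2s+i$.

The function $Q_u=1+\mathcal L_uV$ is nonnegative and affine in $u$. Dynkin's formula gives $\mathbb E\,T=V+\mathbb E\int_0^TQ_{u(t)}\,dt$. So $V$ is the minimal time, and a control is optimal exactly when $Q_{u(t)}$ vanishes almost everywhere.

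For $j=0,1$ we have $Q_j=\beta_j[xiD-h_j(w)]$, where $h_j(w)=(\mu_jw-1)/\beta_j$ and $xiD=0$ if $s=0$. Since $h_1-h_0=(\rho_1-\rho_0)(w-\theta)$, the characterization follows.

Finally, $\mathcal L_uH_i\ge-\mu_1$, with strict inequality if $s\ge1$. Dynkin's formula then gives $w(s,1)=V(s,1)>1/\mu_1\ge\theta$. ∎

With $h=\max(h_0,h_1)$, equation (2) reads

$$
xi\,[W(s,i+1)-Z(s,i+1)]=xi\,D(s,i)=h(w(s,i)),\qquad s,i\ge1. \tag{7}
$$

The function $h$ has slope $\rho_0$ below $\theta$ and slope $\rho_1$ above $\theta$. Moreover $h(\theta)\le0\le\theta$, and these two numbers do not vanish together.

From now on, $N$ is large and states satisfy $s+i\le\Lambda N$. This set is invariant, and a path in it has at most $2\Lambda N$ jumps. Since $\Lambda$ is arbitrary, we enlarge it when nearby states are needed. Positive constants $c,C$ may depend on the rates and on $\eta,\delta,\Lambda,m$, but not on $N$ or the state. Dynkin's formula for $s+i$ gives

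$$
\mathbb E\int_0^TY\,dt\le\Lambda/\mu_0. \tag{8}
$$

**Lemma 1.** *Suppose that, before a stopping time $\tau\le T$, the drift $\beta_uX-\mu_u$ is always at least $\eta$, or always at most $-\eta$. Then:*

*(i) for some $q<1$, the probability that $I$ moves $d$ units from its initial value against the drift by time $\tau$ is at most $q^d$;*

*(ii) $\mathbb E\int_0^\tau g(I)\,dt\le C\sum_{j\le\Lambda N}g(j)/j$ for every $g\ge0$;*

*(iii) if the drift is negative, $\mathbb E\int_0^\tau I\,dt\le I(0)/\eta$.*

*Proof.* For $q$ close enough to $1$, the process $q^{I}$ (positive drift) or $q^{-I}$ (negative drift) is a supermartingale up to $\tau$. This gives (i).

By (i), each visit to a level $j$ is the last one before $\tau$ with probability at least $(1-q)/2$. A visit lasts at most $1/(\mu_0j)$ on average, which gives (ii).

Part (iii) is Dynkin's formula for $i$. ∎

## Appendix B

We write $z=i\log N/N$. The symbol $\mathbb E^*$ denotes expectation under the optimal feedback $u^*=\mathbf 1_{\{w\ge\theta\}}$. When $s$ is fixed, we omit it from $V,W,Z$ and $w$.

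### B.1. Comparison with a birth-and-death process

Let $\widehat W(s,i)=W(s,i+1)$ and $\widehat Z(s,i)=Z(s+1,i)$. If $u$ is optimal at $(s,i)$, then

$$
\frac{Q_u(s,i+1)}{i+1}-\frac{Q_u(s,i)}i\ge0,\qquad Q_u(s+1,i)-Q_u(s,i)\ge0.
$$

Expanding these differences gives two inequalities that replace the adjoint equations:

$$
\mathcal L_u\widehat W\ge\frac1{i+1},\qquad \mathcal L_u\widehat Z\ge-\frac{\beta_u}N\,iD(s+1,i). \tag{9}
$$

Since $\widehat Z(s,0)=0$, the second one yields

$$
Z(s,i)\le\frac1N\,\mathbb E^*_{s-1,i}\int_0^T\beta_{u^*}\,I\,D(S+1,I)\,dt. \tag{10}
$$

For $x<\rho_1$, define

$$
b(x,i)=\sum_{n\ge0}\frac{(\beta_1x)^n}{\mu_1^{n+1}(i+n)},\qquad e(s,i)=N\beta_1xi\,\big[b(x,i+2)-b(x-\tfrac1N,i+2)\big],
$$

with $e(0,i)=0$. The function $b$ is the increment of the mean extinction time of a linear birth-and-death process with rates $\beta_1x$ and $\mu_1$. It increases in $x$, decreases in $i$, and satisfies

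$$
\mu_1b(x,i)-\beta_1x\,b(x,i+1)=\frac1i,\qquad \theta+cx\le i\,b(x,i)\le\frac1{k_1(x)}. \tag{11}
$$

The term $n=1$ shows that $e\ge cx$. For $x\le\rho_1-\eta$, summing the series gives

$$
i\,b(x,i)=\frac1{k_1(x)}+O\Big(\frac1i\Big),\qquad e(s,i)=\frac{\beta_1^2x}{k_1(x)^2}+O\Big(\frac1i\Big). \tag{12}
$$

**Lemma 2.** *For $x<\rho_1$ and all $i\ge0$,*

$$
W(s,i+1)\le b(x,i+1)-\frac1N\,\mathbb E^*_{s,i}\int_0^Te(\xi)\,dt. \tag{13}
$$

*Consequently, with $k_1=k_1(x)$, we have for all $i\ge1$ (and $s\ge1$ in the last two bounds)*

$$
w\le\frac1{k_1},\quad V\le\frac{H_i}{k_1},\quad iD\le\frac1{k_1},\quad Z\le\frac1{Nk_1}\,\mathbb E^*_{s-1,i}\int_0^T\beta_{u^*}dt\le\frac{\beta_0H_i}{Nk_1^2}. \tag{14}
$$

*If $\eta\le x\le\rho_1-\eta$, all states with $z\ge C$ are idle.*

*Proof.* The function $B(s,i)=\sum_{j\le i}b(x,j)$ satisfies $\mathcal L_1B\le-1$, so $V\le B$. In particular, with $\hat b(s,i)=b(x,i+1)$, we have $\widehat W\le\hat b$ at $i=0$.

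For $i\ge1$ and any $u$, monotonicity of $b$ and (11) give

$$
\mathcal L_u\hat b\le i\big[\beta_1x\,(b(x,i+2)-b(x,i+1))+\mu_1(b(x,i)-b(x,i+1))\big]-\frac eN=\frac1{i+1}-\frac eN.
$$

By (9), $\mathcal L_{u^*}(\widehat W-\hat b)\ge e/N$, and Dynkin's formula gives (13). The bounds (14) follow from (11), (7) and (10), because $h(1/k_1)=x/k_1$.

For the last assertion, let $p=(1+1/(\rho_0N))^{-1}$. Without control, $Sp^{S+I}$ is one of Picard's martingales [14]. For $g=sp^{s+i}H_i$ and any $u$,

$$
\mathcal L_ug\ge\Big(\frac{\mu_u}{\rho_0}-\beta_u\Big)xi\,p^{s+i}H_i-\mu_usp^{s+i-1}\ge-\mu_1s.
$$

Hence $\mathbb E^*\int_0^TX\,dt\ge xp^{s+i}H_i/\mu_1\ge cH_i$. Since $e\ge cx$, (13) gives $w\le C-cz$ for $z\ge1$. This is negative when $z$ is large. ∎

### B.2. Proof of Theorem 3(a)

**(i) States with small $z$ are active.** Let $0<x\le\rho_0-\eta$ and put $d(j)=jb(x,j)-w(j)\ge0$. By (11), $h(jb(x,j))=xj\,b(x,j+1)$. Subtracting (7), we obtain

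$$
h\big(jb(x,j)\big)-h\big(jb(x,j)-d(j)\big)\le x\,[d(j+1)+jZ(j+1)]. \tag{15}
$$

The left side is at least $\rho_0d(j)$, and $d(j)\le CjH_j$ for all $j$ by (14). Iterating (15) and using (14),

$$
d(i)\le\frac CN\sum_{n\ge1}\Big(\frac x{\rho_0}\Big)^n(i+n)H_{i+n}\le Cxz.
$$

By (11), states with $z\le c$ are therefore active. Also $u^*=1$ when $s=0$, since then $w=1/\mu_1$. Lemma 1(iii) now gives $\mathbb E^*\int_0^T(1-u^*)\,dt\le Cz$. Together with (12) and (14), these estimates yield

$$
V=\frac{H_i}{k_1}+O(1+z),\qquad NZ\le\frac{\beta_1H_i}{k_1^2}+Cz. \tag{16}
$$

**(ii) The active side.** Let $x\ge\eta$ and $c\le z\le(1-\delta)\gamma(x)$. Put $\bar d=(1-\delta/2)(1/k_1-\theta)$, which is bounded away from zero. For $i\le j\le i+\sqrt N$, (12) and (16) give $\bar d\le jb(x,j)-\theta-c$ and

$$
xjZ(j+1)\le\frac{x\beta_1z}{k_1^2}+o(1)\le(\rho_1-x)\bar d.
$$

If $d(j)>\bar d$, the left side of (15) is at least $\rho_1\bar d+\rho_0(d(j)-\bar d)$. Thus

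$$
(d(j)-\bar d)^+\le\frac x{\rho_0}\,(d(j+1)-\bar d)^+.
$$

Iterating over this range of $j$ gives $d(i)\le\bar d+o(1)$. Hence $w(i)>\theta$.

**(iii) The idle side.** By Lemma 2, we may assume $(1+\delta)\gamma(x)\le z\le C$.

Each infection lowers $X$ by $1/N$ for a remaining time whose mean is at most $C\log N$. The expected number of infections is at most $Ci$, by Lemma 1(iii). So $\mathbb E^*\int_0^T(x-X)\,dt\le C$. Also $\mathbb E^*\int_0^Tdt/I\le C$, by Lemma 1(ii). From (12) and (16),

$$
\mathbb E^*\int_0^Te\,dt=(1+o(1))\,\frac{\beta_1^2x}{k_1^3}\log N.
$$

Now (13) gives

$$
w\le\frac1{k_1}-\frac{\beta_1^2xz}{k_1^3}+o(1)\le\theta-\delta\Big(\frac1{k_1}-\theta\Big)+o(1)<\theta.\qquad∎
$$

### B.3. Estimates of the minimal time

Put $\alpha(\sigma)=1/k_0(\sigma)-1/k_1(\sigma)$.

**Lemma 3.** *For $\eta\le x\le\rho_0-\eta$, we have $V=F+O(1)$, where*

$$
F(s,i)=\frac{H_i}{k_1(\sigma)}+\alpha(\sigma)\log(1+z),\qquad\sigma=\sigma(x,y).
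$$

*Proof.* For $0\le x\le\rho_0-\eta$, the function $\sigma$ is a smooth increasing function of the right side $\psi$ of (3), and $0\le x-\sigma\le Cy$. We have

$$
\mathcal L_u\psi=(\mu_u/\rho_0-\beta_u)\,y\psi+O(y/N).
$$

Therefore $\mathcal L_0\sigma=O(y/N)$ and $-Cy/N\le\mathcal L_1\sigma\le Cy$. For $u\in\{0,1\}$, Taylor expansion gives

$$
\mathcal L_uF=-k_u(\sigma)\Big[\frac1{k_1(\sigma)}+\frac{\alpha(\sigma)z}{1+z}\Big]+O\Big(|\mathcal L_u\sigma|\log N+\frac1i+y\Big).
$$

It follows that

$$
1+\mathcal L_1F=O\Big(z+\frac1i+y\Big),\qquad 1+\mathcal L_0F=O\Big(\frac1{1+z}+\frac1i+y\Big).
$$

Run the optimal chain until the first time $\tau$ at which $I=0$ or $X<\sigma(x,y)/2$, and note that $\sigma(x,y)\ge c$. Before $\tau$, Lemma 2 shows that $u^*=1$ implies $z\le C$, and B.2(i) shows that $u^*=0$ implies $z\ge c$. Hence

$$
|1+\mathcal L_{u^*}F|\le C\big(\min(z,1/z)+1/i+y\big),
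$$

whose expected integral is bounded by Lemma 1(ii).

The process $\sigma(X,Y)\le X$ makes $O(N)$ jumps of size $O(1/N)$, and its drift is at least $-CY/N$. Doob's inequality and (8) give $\mathbb P(\tau<T)\le C/N$. Both $V$ and $F$ are $O(\log N)$ and vanish at $i=0$, so Dynkin's formula completes the proof. ∎

Next, let $x\ge\rho_0+\eta$. Fix $x_1$ with $\rho_0<x_1<\min(\rho_0+\eta,\rho_1)$, and put

$$
x_2=\sigma(x_1,0),\qquad\varphi(x)=x-\rho_0\log x,\qquad3\epsilon=\varphi(\rho_0+\eta)-\varphi(x_1)>0.
$$

Run the *uncontrolled* chain until the first time $\tau$ at which $I=0$, or $X\le x_2$, or both $X\le x_1$ and $Y<\epsilon$. Set $U(s,i)=\mathbb E[\tau+V(\xi(\tau))]$, so that $V\le U$.

**Lemma 4.** *For $x\ge\rho_0+\eta$,*

$$
V\le U\le M_N(x)-\frac{\log i}{r_0(x)}+C. \tag{17}
$$

*If also $z\le1$, then for some $q<1$,*

$$
U\ge M_N(x)-\frac{\log i}{r_0(x)}-C-Cq^i\log N. \tag{18}
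$$

*Proof.* The process $\Phi=Y+\varphi(X)$ has jumps $O(1/N)$ and drift $O(Y/N)$. By Doob's inequality and (8), $\Delta=\sup_{t\le\tau}|\Phi(t)-\Phi(0)|$ satisfies

$$
\mathbb E\Delta\le C/\sqrt N,\qquad\mathbb P(\Delta>\epsilon)\le C/N. \tag{19}
$$

Let $\tau_1\le\tau$ be the first time at which $I=0$ or $X\le x_1$. Let $\mathcal G=\{I(\tau_1)>0,\ \Delta\le\epsilon\}$. By Lemma 1(i), $\mathbb P(\mathcal G^c)\le q^i+C/N$. Since $\varphi\le\varphi(x_1)$ on $[x_2,x_1]$, on $\mathcal G$ we have $Y>\epsilon$ throughout $[\tau_1,\tau]$, and hence $X(\tau)\le x_2$. In all cases $Y\ge\epsilon$ on $[\tau_1,\tau)$, so (8) gives $\mathbb E(\tau-\tau_1)\le C$.

For $g=(H_{\lfloor\Lambda N\rfloor}-H_i)/r_0(x)$, we have before $\tau_1$

$$
1+\mathcal L_0g=O\big(1/i+y\log(\Lambda/y)\big)=O(1/i+\sqrt y).
$$

By Lemma 1(ii),

$$
\mathbb E\tau_1=\frac{\log(N/i)}{r_0(x)}-\mathbb E\,g(\xi(\tau_1))+O(1).
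$$

Here $0\le g(\xi(\tau_1))\le C\log N$, and $g(\xi(\tau_1))\le C$ on $\mathcal G$.

It remains to estimate $V(\xi(\tau))$. This vanishes if $I(\tau_1)=0$, and is otherwise at most $C\log N$ by (14). On $\mathcal G$, the value of $\sigma$ at time $\tau$ differs from $\sigma(x,y)$ by $O(\Delta)$. Lemma 3 then gives, on $\mathcal G$,

$$
V(\xi(\tau))=\Gamma(\sigma(x,y))+O(1+\Delta\log N),\qquad\Gamma(\sigma)=\frac{\log N-\log\log N}{k_1(\sigma)}+\frac{\log\log N}{k_0(\sigma)}.
$$

Finally, $0\le\Gamma(\sigma(x,0))-\Gamma(\sigma(x,y))\le Cz$. Combining these estimates with (19) proves both bounds. ∎

The next lemma holds for all $x$, including the two critical values.

**Lemma 5.** *We have $V\le C\log N$, $w\le C\log N$ and $Z\le\zeta_N:=C(\log N)^2/N$.*

*Proof.* The first bound follows from (14) and (17). Let $\bar V=C\log N$ be such a bound, and put $f=V+\bar V$. We prove by induction on $2s+i$ that

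$$
w(s,i)\le f(s,i),\quad\text{or equivalently}\quad(i-1)f(s,i)\le if(s,i-1).
$$

This is trivial if $i=1$, and follows from (14) if $k_1(x)\ge1/\bar V$.

Otherwise $s\ge1$ and $i\ge2$. Let $u\in\{0,1\}$ be optimal at $(s,i-1)$. Put $\nu=\beta_ux+\mu_u$, $p_+=\beta_ux/\nu$, $p_-=\mu_u/\nu$ and $f_0=f(s,i-1)$. By (2),

$$
f_0=\frac1{\nu(i-1)}+p_+f(s-1,i)+p_-f(s,i-2),
$$

$$
f(s,i)\le\frac1{\nu i}+p_+f(s-1,i+1)+p_-f_0.
$$

The induction hypothesis gives $f(s-1,i+1)\le\frac{i+1}if(s-1,i)$ and $f(s,i-2)\ge\frac{i-2}{i-1}f_0$. Eliminating $f(s-1,i)$, we obtain

$$
f(s,i)\le\frac i{i-1}f_0+\frac{k_u(x)f_0-2}{\nu\,i(i-1)}.
$$

The last term is negative, since $k_u(x)\le k_1(x)<1/\bar V$ and $0<f_0\le2\bar V$. This completes the induction, and $w\le2\bar V$.

Now $iD\le C\log N$, by (7) if $x\ge\rho_0$ and by (14) otherwise. The bound on $Z$ follows from (10). ∎

### B.4. Proof of Theorem 3(b)

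Let $x\ge\rho_0+\eta$. We may assume $\rho_0+2\eta<\rho_1$. Put $n_0=\lfloor N/(\log N)^3\rfloor$, so that $n_0\zeta_N\to0$. Define $i^*=\inf\{i\ge1:w(i)\le\theta\}$. The states below $i^*$ are active by definition.

**(i) The threshold satisfies $i^*\le N^{1-c}$.** Let $n=\min(i^*-1,n_0)$, and take $x'\le\min(x,\rho_1-\eta)$. For $j\le n$ we have $W(j)>0$. So (7) and Lemma 5 give, for $j<n$,

$$
\mu_1W(j)\ge1/j-C\zeta_N+\beta_1x'W(j+1).
$$

Iterating, and then summing over $j$, we find

$$
W(j)\ge\sum_{l=0}^{n-1-j}\frac{(\beta_1x')^l}{\mu_1^{l+1}(j+l)}-C\zeta_N,\qquad V(n)\ge\frac{\log n}{k_1(x')}-C. \tag{20}
$$

Comparison with (17) gives

$$
\Big(\frac1{r_0(x)}+\frac1{k_1(x')}\Big)\log n\le M_N(x)+C. \tag{21}
$$

Take $x'=\rho_0$. Since $\sigma(x,0)\le\rho_0-c$, we get $\log n\le(1-c)\log N$. Thus $n=i^*-1$, and the claim follows.

**(ii) The states with $i^*<i\le n_0$ are idle.** If $w(j)\le\theta$, then (7) and $h(\theta)\le0$ give

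$$
w(j+1)\le h(\theta)/x+(j+1)Z(j+1).
$$

Since $\theta-h(\theta)/x\ge c$, the claim follows by induction from Lemma 5. If $x\le\rho_1-\eta$, the bound (14) lets the induction continue as long as $z\le c$.

**(iii) The states with $i>n_0$ are idle.** Put $G=W-\theta/i$. Let $\chi(G)=\rho_1G$ for $G\ge0$, and $\chi(G)=\rho_0G$ for $G<0$. Equation (7) says that $xD=h(\theta)/i+\chi(G)$. Using $D(s,i)-D(s,i-1)=W(s-1,i+1)-W(s,i)$, we obtain, for $i\ge2$,

$$
xG(s,i)+\chi(G(s,i))=xG(s-1,i+1)+\chi(G(s,i-1))-\omega,
$$

where

$$
\omega=\frac{x\theta}{i(i+1)}-\frac{h(\theta)}{i(i-1)}\ge\frac c{i^2}.
$$

Let $\bar G(s)=\max\{G(s,i):n_0\le i\le\Lambda N-s\}$. Steps (i) and (ii), applied with $\eta/2$, give $G(s,n_0)<0$ for $x\ge\rho_0+\eta/2$. If $\bar G(s)\ge0$, the maximum is therefore attained at some $i>n_0$, and the identity above gives

$$
\bar G(s)\le\bar G(s-1)-c/i^2. \tag{22}
$$

In particular, once $\bar G$ is negative, it stays negative as $s$ increases.

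Suppose that $\bar G\ge0$ on the whole range $\rho_0+\eta/2\le x\le\rho_0+\eta$. There, the maximizing state has $c\le z\le C$, by step (ii) and Lemma 2. So $\bar G\le C\log N/N$ by (14). But (22) makes $\bar G$ decrease by at least $c(\log N)^2/N$ across the range, which is a contradiction. Hence $\bar G(s)<0$ for $x\ge\rho_0+\eta$.

**(iv) The value above the threshold.** We claim that

$$
V(i)=M_N(x)-\frac{\log i}{r_0(x)}+O(1),\qquad i^*\le i\le n_0. \tag{23}
$$

The upper bound is (17). For the lower bound, start the uncontrolled chain of Lemma 4 at $(s,n_0)$. With probability $1-O(1/N)$, the event $\mathcal G$ occurs and $I>n_0/2$ up to $\tau_1$. All states visited before $\tau$ are then idle. This follows from steps (i)–(iii), with a smaller $\eta$, while $X>x_1$, and from Lemma 2 afterwards.

The uncontrolled and optimal chains can be coupled to agree until the first state that is not idle. From any state, the mean remaining time to $\tau$ is $O(\log N)$, by Lemma 1(ii) and (8), and $V=O(\log N)$. Therefore $U(s,n_0)-V(s,n_0)=O(\log N/N)$, and (18) proves (23) for $i=n_0$.

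For $i^*\le j<n_0$, (7) gives $W(j+1)\le(\rho_0/x)W(j)-1/(\beta_0xj)+\zeta_N$. Since $W(i^*)\le\theta$, iteration yields

$$
W(j)\le-\frac1{r_0(x)j}+C\Big(\frac{\rho_0}x\Big)^{j-i^*}+C\zeta_N,\qquad i^*\le j\le n_0.
$$

Summing over $i<j\le n_0$ gives $V(i)\ge V(n_0)+\log(n_0/i)/r_0(x)-C$. This proves (23).

**(v) Proof of (4).** The upper bound is (21) with $x'=x$. The lower bound follows from (23) at $i^*$, together with $V(i^*)\le H_{i^*}/k_1(x)$.

**(vi) Proof of (5).** Let $x\ge\rho_1+\eta$, $R=x/\rho_1$ and $K=\lceil2\log\log N/\log R\rceil$.

For $j<i^*$, (7) gives $W(j+1)\le W(j)/R-c/j$. Since $W(1)\le C\log N$ and $W(i^*-1)>0$, we get $R^{i^*}\le Ci^*\log N$. This is the upper bound in (5), and it shows that $i^*\le K$.

For the lower bound, start from $i\le K$. Apply $u=1$ until the first time $\tau$ at which $I\in\{0,K\}$ or $X\le x-N^{-1/2}$. By Lemma 1(ii), the expected number of jumps is $O(K)$, so the last alternative has probability $O(K/\sqrt N)$. Since $X\le x$, the process $R^{-I}$ is a submartingale, and

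$$
\mathbb P(I(\tau)=K)\le\frac{1-R^{-i}}{1-R^{-K}}\le1-R^{-i}+\frac C{(\log N)^2}.
$$

Before $\tau$ we have $\mathcal L_1H_I=r_1(x)+O(N^{-1/2}+1/I)$. Hence $\mathbb E\tau\le(1-R^{-i})\log K/r_1(x)+C$. Apply (17) at time $\tau$, noting that $M_N$ has Lipschitz constant $O(\log N)$. We obtain

$$
V(i)\le(1-R^{-i})\Big[M_N(x)+\Big(\frac1{r_1(x)}-\frac1{r_0(x)}\Big)\log K\Big]+C,\qquad i\le K. \tag{24}
$$

Comparing (23) and (24) at $i^*$ gives $R^{-i^*}\le C\log K/\log N$. This is the lower bound in (5). ∎

### B.5. Proof of Theorem 2

**Case $\mathcal R_C>1$.** We prove the expansion for every $x\ge\rho_1+\eta$, with $R$ and $K$ as above. The upper bound is (24).

For the lower bound, let $\mathcal A$ be the generator of the linear birth-and-death process with rates $\beta_1x$ and $\mu_1$. For $1\le i<i^*$, (7) gives

$$
\mathcal AV(i)=-1+\beta_1xiZ(i+1)\le-1+CK\zeta_N.
$$

Also $\mathcal AH_i\le r_1(x)$. So $V(i)+(1-CK\zeta_N)H_i/r_1(x)$ is superharmonic for $0<i<i^*$. From $m$, the process reaches $i^*$ before $0$ with probability at least $1-R^{-m}$. By (23),

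$$
V(m)\ge(1-R^{-m})\Big[M_N(x)+\Big(\frac1{r_1(x)}-\frac1{r_0(x)}\Big)\log i^*\Big]-C. \tag{25}
$$

Both $\log i^*$ and $\log K$ equal $\log\log\log N+O(1)$. Taking $x=1$ gives the expansion.

**Case $\mathcal R_C=1$.** Let $K=\lceil\log N\rceil$, and apply $u=1$ until $I\in\{0,K\}$. The function $g(i)=i(H_K-H_i+1)/\mu_1$ satisfies $\mathcal L_1g\le-1$ for $0<i<K$. Since $I$ is a supermartingale, it reaches $K$ with probability at most $i/K$. By Lemma 5,

$$
V(N,i)\le\frac i{\mu_1}\log\frac Ki+Ci,\qquad i\le K.
$$

This is the required upper bound. Together with (23), it also forces $i^*\ge cK$.

For $j<i^*$, (7) gives $W(j)\ge W(j+1)+1/(\mu_1j)-\zeta_N$. Summing up to the level $\lfloor cK/2\rfloor$, where $W>0$, we get $W(j)\ge\mu_1^{-1}\log\log N-C$ for $j\le m$. This is the lower bound.

**Case $\mathcal R_C<1$.** By (4), $i^*(N)\to\infty$. Hence (13), and (20) with $x'=1$, show that $W(N,j)\to b(1,j)$ for each $j$. This completes part (i).

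**The three phases.** By Theorem 3, we can choose $\eta>0$ with $1-2\eta>\rho_1$ and $2\eta<\sigma_0<\rho_0-2\eta$, so small that for large $N$:

- for $1-\eta\le x\le1$, states are active below $(1-\delta/2)\ell_N$ and idle above $(1+\delta/2)\ell_N$;
- for $|x-\sigma_0|\le\eta$, states are active below $(1-\delta/2)n_N$ and idle above $(1+\delta/2)n_N$.

The pathwise assertions that follow hold with probability tending to one.

While $X\ge1-\eta$, the drift of $I$ is positive under every control. By Lemma 1(ii), $X=1-O(N^{-1/2})$ until $I$ leaves $(0,(1+\delta)\ell_N)$. The gambler's ruin formula then shows that $I$ reaches $0$ before $(1-\delta)\ell_N$ with probability $\mathcal R_C^{-m}+o(1)$.

Otherwise, by Lemma 1(i), $I$ reaches $(1+\delta)\ell_N$ and then stays above $(1+\delta/2)\ell_N$ while $X\ge1-\eta$. During this period $u=0$.

As long as $u=0$ and $X\ge\sigma_0/2$, the argument for (19) gives $Y=\varphi(1)-\varphi(X)+o(1)$. This is bounded away from zero for $\sigma_0+\eta\le X\le1-\eta$, and such states are idle by Lemma 2 and Theorem 3(b). Thus $u=0$ persists until $X<\sigma_0+\eta$, and then until $I$ falls to $(1+\delta)n_N$. At that time $X=\sigma_0+o(1)$.

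From then on the drift is negative. By Lemma 1(iii), only $o(N)$ further infections occur. By Lemma 1(i), after falling to $(1-\delta)n_N$, the process $I$ never climbs to $(1-\delta/2)n_N$. Hence $u=1$ until $T$. ∎

### B.6. Proof for delayed controls

Let $V^1$ be the expected eradication time under $u\equiv1$. Lemma 3 and the lower bound (18) hold for $V^1$, with $(\beta_0,\mu_0)$ replaced by $(\beta_1,\mu_1)$ in all definitions. Indeed, in Lemma 3 we then have $\alpha=0$ and $1+\mathcal L_1F=O(1/i+y)$. In Lemma 4 we have $U=V^1$, and the restriction $x_1<\rho_1$ was used only for the upper bound.

Therefore $V^1(s,J)\ge(A_1-Cq^J-o(1))\log N$ for fixed $J$ and $s=N-O(1)$. From a fixed level $j<J$, the chain reaches $J$ with limiting probability at least $1-\mathcal R_C^{-j}$, after a tight number of jumps. Letting $J\to\infty$, and using (25) for $V$, we find for fixed $l$ and $j$

$$
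\frac{V^1(N-l,j)}{\log N}\ge(1-\mathcal R_C^{-j})A_1-o(1),\qquad\frac{V(N-l,j)}{\log N}\ge(1-\mathcal R_C^{-j})A-o(1). \tag{26}
$$

Put

$$
A'=\min\Big\{A,\ A_1\,\frac{1-1/\mathcal R_C}{1-1/\mathcal R_0}\Big\}.
$$

Since $\sum_{l<j}\mathcal R_C^{-l}\ge\sum_{l<j}\mathcal R_0^{-l}$, we have $(1-\mathcal R_C^{-j})A_1\ge(1-\mathcal R_0^{-j})A'$.

Fix $n$, and let $t_n$ be the minimum of $T$ and the time of the $n$-th jump. For a delayed control, put $\vartheta'=\min(\vartheta,t_n)$. The conditional mean of the time remaining at $\vartheta'$ equals $V^1(\xi(\vartheta'))$ if $\vartheta<t_n$, and is at least $V(\xi(t_n))$ otherwise. By (26), uniformly in $\vartheta$,

$$
\frac{\mathbb E\,T}{\log N}\ge A'\,\mathbb E\big[1-\mathcal R_0^{-I(\vartheta')}\big]-A\,\mathbb E^0\big[\mathcal R_C^{-I(t_n)};\,I(t_n)>0\big]-o(1),
$$

where $\mathbb E^0$ refers to the uncontrolled chain.

Before $\vartheta'$, the process $\mathcal R_0^{-I}$ has drift $O(1/N)$. So the first expectation tends to $1-1/\mathcal R_0$. The second converges to its analogue for a biased random walk absorbed at $0$, and that limit tends to zero as $n\to\infty$. Hence

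$$
\liminf_{N\to\infty}\frac{V^{del}(N,1)}{\log N}\ge(1-1/\mathcal R_0)A'.
$$

Dividing by $\lim V(N,1)/\log N=(1-1/\mathcal R_C)A$ gives the bound of Theorem 4.

The bound exceeds one because $\mathcal R_C<\mathcal R_0$, $r_1(1)<r_0(1)$ and $\sigma_1>\sigma_0$. As $\mathcal R_C\downarrow1$, we have $A_1\ge1/r_1(1)\to\infty$, while $A\le1/r_0(1)+1/k_0(\sigma_0)$. So both terms of the minimum tend to infinity. ∎

### B.7. Proof for vaccination and culling policies

Give each initial susceptible an independent Poisson clock of rate $v$. At each ring, a host that is still susceptible is removed with probability $u(t)$. Let $S^\circ(t)$ count the clocks that have not rung by time $t$. Then $S^\circ(t)/N\to e^{-vt}$ uniformly, in probability.

Fix $t_0$ and $\delta>0$. Under any control, the number of infections up to $t_0$ is dominated by a pure birth process of rate $\beta$ started from $m$. So, with probability tending to one, $X(t)\ge e^{-vt}-\delta$ on $[0,t_0]$. While this holds, $I$ can be coupled above a linear birth-and-death process with rates $\beta(e^{-vt}-\delta)^+$ and $\mu_1$. Letting $\delta\to0$ and $t_0\to\infty$ in (6) gives

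$$
\liminf_{N\to\infty}V(N,m)\ge\mathcal T(\beta e^{-vt}).
$$

If the control vanishes on $[0,t_1]$, the same argument applies with birth rate $\beta e^{-v(t-t_1)^+}$. By (6), the resulting lower bound is strictly larger.

Under $u\equiv1$ we have $S\le S^\circ$. Conditionally on the clocks, $I$ is dominated by the linear process with rates $\beta S^\circ(t)/N$ and $\mu_1$. Therefore

$$
\limsup_{N\to\infty}\mathbb P(T>t)\le1-(1-p_\lambda(t))^m,\qquad\lambda(t)=\beta e^{-vt}.
$$

Moreover,

$$
\mathbb P(T>t)\le\mathbb E\,I(t)\le me^{-\mu_1t}\,\mathbb E\exp\Big(\frac\beta N\int_0^\infty S^\circ\Big)=me^{-\mu_1t}\Big(1-\frac\beta{vN}\Big)^{-N}\le Ce^{-\mu_1t}.
$$

Integrating in $t$ gives the matching upper bound and shows that the limit is finite. ∎
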